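\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathcal F}
\newcommand{\pa}{\partial}

\title{Degenerate Poisson Pencils on Symplectic Leaves:\\ A Criterion of Projectability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
An analytic Poisson pencil of arbitrary corank and Jordan--Kronecker type is shown to have a Marsden--Ratiu projection onto a symplectic leaf, near a generic point, if and only if the Hamiltonian vector fields of its distinct nonconstant eigenvalues are linearly independent. Exact criteria are also given for the weaker reduction of Falqui and Pedroni and for Darboux--Nijenhuis coordinates. B\l aszak's question whether every degenerate pencil can be reduced has a negative answer, already for a Lie algebra of dimension seven.
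\end{abstract}

\section{Introduction}

Separation of variables turns the Hamilton--Jacobi equation of an integrable system into ordinary differential equations. For Hamiltonians $h_1,\dots,h_r$ it requires canonical coordinates $(\lambda_i,\mu_i)$ and relations
\begin{equation}\label{sep}
\varphi_i(\lambda_i,\mu_i,h_1,\dots,h_r)=0,\qquad i=1,\dots,r.
\end{equation}
For a long time after Jacobi and St\"ackel such coordinates had to be found system by system. Two general sources of them are now available: a Lax matrix \cite{skl} and a pair of compatible Poisson tensors.

The second approach was organized into a theory by B\l aszak \cite{bla}. The Hamiltonians come from the Casimirs of a degenerate pencil $\pi_1-\lambda\pi_0$. The pencil is projected, in the sense of Marsden and Ratiu \cite{mr}, onto a symplectic leaf of $\pi_0$, and the $\lambda_i$ are the eigenvalues of the resulting Nijenhuis tensor. In \cite{bla} the pencil is given in coordinates which display the projection from the start. That paper ends with two problems. Can an arbitrary degenerate pencil be reduced to a nondegenerate one on a symplectic leaf? If the projection exists, how can it be performed?

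Falqui and Pedroni \cite{fp1,fp2} described the projection by vector fields transversal to the leaves, introduced a weaker reduction which involves one leaf only, and proved that the chains separate once suitable fields are given (see also \cite{fmt}). In these works the existence of the fields is a hypothesis. The strongest existence statements known to us follow from the work of Turiel. An analytic pencil with Kronecker blocks only is locally isomorphic to a model from which a projection can be read off \cite{tur2}. Near a generic point, an analytic pencil is the product of such a pencil and a nondegenerate one, provided that its eigenvalues satisfy a certain necessary condition \cite{tur3}. Hence it has a projection in that case too. The pencils which are not products are left open by these results.

In this paper we solve the first problem for all analytic pencils at generic points, for leaves of maximal dimension. Theorem~\ref{main} gives a necessary and sufficient condition for each of the two reductions. The condition is checked by differentiation and linear algebra. Among the pencils which are not products, some satisfy it and some do not. The proof rests on Theorem~\ref{glue}, valid also at nongeneric points, which shows that the problem is local in $\lambda$. Theorem~\ref{dn} determines when the projection can be chosen to produce Darboux--Nijenhuis coordinates. As for the second problem, our construction is a convergent procedure, and Example~\ref{exalg} shows that no algebraic procedure exists in general.

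\section{Preliminaries}

Let $M$ be a connected real-analytic or complex manifold of dimension $2r+k$ with an analytic Poisson pencil
\[
\pi_\lambda=\pi_1-\lambda\pi_0,\qquad \{F,G\}_\pi=\langle dG,\pi\,dF\rangle .
\]
The subscripts $0$ and $1$ always refer to the two generators. Let $2r$ be the maximal rank of the tensors of the pencil. We work near a point $x$ at which $\pi_0$ has rank $2r$; any tensor of this rank may play the role of $\pi_0$. Let $S$ be the symplectic leaf of $\pi_0$ through $x$, and let $c_1,\dots,c_k$ be local Casimirs of $\pi_0$. A real pencil is complexified whenever convenient, but its projections are required to be real. All objects are analytic germs.

\begin{definition}
A \emph{Marsden--Ratiu projection} is a foliation $\F$ with $k$-dimensional leaves, transversal to $S$, whose first integrals are closed under both brackets. A \emph{weak projection} is a complement $Z$ to $TS$ in $TM|_S$ such that the restriction $\theta_\lambda=\theta_1-\lambda\theta_0$ of $\pi_\lambda$ to the annihilator $Z^0\simeq T^*S$ is a Poisson pencil on $S$.
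\end{definition}

The second notion is that of \cite[Section 3]{fp2}. The tensor $\theta_0$ is nondegenerate and does not depend on $Z$, and $N=\theta_1\theta_0^{-1}$ is the Nijenhuis tensor. A Marsden--Ratiu projection gives the weak projection $Z=T\F|_S$.

We recall the Jordan--Kronecker theorem \cite{tho,bz}. At every point near $x$ the complexified cotangent space splits into $k$ Kronecker blocks, of sizes $2n_i+1$, and Jordan blocks. Put $n=\sum n_i$. The \emph{eigenvalues} are the values of $\lambda$ for which $\operatorname{rank}\pi_\lambda<2r$. They are the roots of the characteristic polynomial $\Delta(\lambda)$, the monic greatest common divisor of the components of $\pi_\lambda^{\wedge r}$. Let $J_\rho$ be the sum of the Jordan blocks with eigenvalue $\rho$.

The Kronecker blocks provide polynomial covectors $\kappa_i(\lambda)\in\ker\pi_\lambda$ of degrees $n_i$. Their coefficients form a basis of an $(n+k)$-dimensional space $K$, called the \emph{core}, and their leading coefficients form a basis of $\ker\pi_0$. The span $K_\lambda$ of the $\kappa_i(\lambda)$ has dimension $k$ for every $\lambda$, and
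\begin{equation}\label{ker}
\ker\pi_\lambda=K_\lambda\oplus(\ker\pi_\lambda\cap J_\lambda).
\end{equation}

For a complement $Z$ to $T_xS$ in $T_xM$ with basis $z_1,\dots,z_k$, put $G(\lambda)=(\langle\kappa_i(\lambda),z_j\rangle)$. Then $\det G$ has degree $n$, and
\begin{equation}\label{pf}
\operatorname{Pf}\bigl(\pi_\lambda(x)|_{Z^0}\bigr)=\mathrm{const}\cdot\Delta(\lambda)\det G(\lambda),\qquad \mathrm{const}\ne0 .
\end{equation}
Indeed, $\pi_\lambda^{\wedge r}$ is proportional to the multivector dual to $\kappa_1\wedge\dots\wedge\kappa_k$. The latter vanishes for no $\lambda$, so the factor is a constant multiple of $\Delta$.

Where the Jordan--Kronecker type is constant, the eigenvalues are analytic functions $\rho_j$ with pairwise distinct values. We put
\[
X_j=\pi_0\,d\rho_j .
\]

\begin{definition}
The point $x$ is \emph{generic} if, in a complex neighbourhood of $x$,
\begin{itemize}
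\item[(G1)] the Jordan--Kronecker type is constant;
\item[(G2)] each of $d\rho_j$, $X_j$ and $d\rho_j \bmod K$ vanishes either identically or nowhere;
\item[(G3)] the differentials of the eigenvalues with $X_j\equiv0$ span a space of constant dimension.
\end{itemize}
A nonconstant eigenvalue $\rho$ is a \emph{core} eigenvalue if $d\rho\in K$, and is \emph{free} otherwise.
\end{definition}

Generic points form an open dense set. A product of a Kronecker pencil and a nondegenerate pencil has no core eigenvalues. The following fact is known (see \cite{koz}); we include the short proof.

\begin{lemma}\label{eig}
If the value of an analytic function $\rho$ at each point is an eigenvalue, then $\pi_1d\rho=\rho\,\pi_0d\rho$.
\end{lemma}

\begin{proof}
By continuity it suffices to consider a point $u$ satisfying (G1). Put $a=\rho(u)$. The rank of $\pi_a$ is constant on its leaf through $u$, so $a$ is an eigenvalue at all points of this leaf. The eigenvalues stay distinct near $u$, so $\rho=a$ on the leaf near $u$. Hence $\pi_ad\rho=0$ at $u$.
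\end{proof}

Together with (\ref{ker}) this has two consequences. A core eigenvalue satisfies $d\rho\in K_\rho$. The differentials of the free eigenvalues are linearly independent modulo $K$, since they have nonzero components in different spaces $J_\rho$.

\section{Projections onto a symplectic leaf}

\subsection{The criterion}

\begin{theorem}\label{main}
Let $x$ be a generic point, and let $\rho_1,\dots,\rho_s$ be the distinct nonconstant eigenvalues.
\begin{itemize}
\item[(a)] A Marsden--Ratiu projection exists near $x$ if and only if the vectors $X_1(x),\dots,X_s(x)$ are linearly independent.
\item[(b)] A weak projection exists near $x$ if and only if the nonzero vectors among $X_1(x),\dots,X_s(x)$ are linearly independent.
\end{itemize}
\end{theorem}

Since $\pi_a\,d\rho_j=(\rho_j-a)X_j$, the answer is the same for all tensors of the pencil which have rank $2r$ at $x$. The roots need not be computed, because the $X_j$ span the same space as the Hamiltonian vector fields of the coefficients of $\Delta$.

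\begin{proof}[Proof of necessity]
Let $Z$ be a weak projection. The form $\pi_{\rho_j}$ has rank less than $2r$, so it is degenerate on $Z^0$. Hence $\rho_j|_S$ is an eigenvalue of $\theta_\lambda$. Lemma~\ref{eig}, applied on $S$, gives $NX_j=\rho_jX_j$. Eigenvectors with distinct eigenvalues are independent, which proves necessity in (b).

Let $\F$ be a Marsden--Ratiu projection. For the same reason, $\rho_j(u)$ is a root of the Pfaffian of $\theta_\lambda$ at the point where the leaf of $\F$ through $u$ meets $S$. So $\rho_j$ takes finitely many values on this leaf, and is therefore a first integral of $\F$. As $d\rho_j(x)\ne0$, its restriction to $T_xS$ is nonzero. Thus $X_j(x)\ne0$ for all $j$, and necessity in (a) follows from necessity in (b).
\end{proof}

Sufficiency is proved in the next four subsections. We first construct foliations which are allowed to depend on $\lambda$, for $\lambda$ near a given value. Then we glue them over the Riemann sphere, which removes the dependence on $\lambda$.

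\subsection{Darboux representation near an eigenvalue}

Let $x$ be generic and fix $a\in\C$. If $a$ is an eigenvalue at $x$, let $\rho$ be the eigenvalue with $\rho(x)=a$. Otherwise put $\rho\equiv a$ and treat it as a constant eigenvalue. We regard $\pi_\lambda$ as a single Poisson tensor $\Pi$ near $o=(x,a)\in M\times\C$, with $\lambda$ as a Casimir. Let $D$ be the hypersurface $\lambda=\rho$. The letter $t$ denotes a defining function of $D$, that is, $\lambda-\rho$ times a nonvanishing function.

The following lemma is a counterpart, local in $\lambda$, of Turiel's normal forms for nondegenerate pencils \cite{tur1}. Its proof adapts Weinstein's splitting argument \cite{wei}.

\begin{lemma}\label{nf}
Near $o$ there are Casimirs $H_1,\dots,H_k$ of $\Pi$, whose differentials at fixed $\lambda$ span $K_\lambda$, and integers $m_i\ge0$ with the following properties.

(i) If $\rho$ is constant or core, there are coordinates $(\lambda,H,\xi_i,\eta_i)$, $1\le i\le r$, in which
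\begin{equation}\label{nf1}
\Pi=\sum_{i=1}^r t^{m_i}\,\pa_{\xi_i}\wedge\pa_{\eta_i}.
\end{equation}
Here $t=\lambda-a$ if $\rho$ is constant, and $t=H_1$ if $\rho$ is core.

(ii) If $\rho$ is free, there are coordinates $(\lambda,H,t,\eta_0,\xi_i,\eta_i)$, $1\le i\le r-1$, such that after the substitution $p_i=\xi_i/t^{m_i}$
\begin{equation}\label{nf2}
\Pi=t^{m_0}\,\pa_t\wedge\pa_{\eta_0}+\sum_{i=1}^{r-1}\pa_{p_i}\wedge\pa_{\eta_i},\qquad m_0>m_i .
\end{equation}
\end{lemma}

\begin{proof}
At a point $u$ near $x$, the order of vanishing of $\pi_\lambda(u)^{\wedge j}$ at $\lambda=\rho(u)$ is determined by the Jordan--Kronecker type. So (G1) and Lemma~\ref{eig} give, respectively,
\begin{itemize}
\item[(P1)] every nonzero power $\Pi^{\wedge j}$ is a power of $t$ times a multivector which does not vanish at $o$;
\item[(P2)] $\Pi\,dt\equiv0\pmod t$.
\end{itemize}
For $j=r$ the multivector in (P1) defines a distribution which equals $\operatorname{Im}\Pi$ off $D$. This distribution is therefore integrable, and by continuity its annihilator in $T^*M$ is $K_\lambda$. Let $\lambda,H_1,\dots,H_k$ be its first integrals.

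If $\rho$ is constant or core, then $d\rho\in K_\rho$, so the distribution is tangent to $D$. We can then take $t=\lambda-a$ or $t=H_1$, respectively. If $\rho$ is free, then $d\lambda,dH,dt$ are independent at $o$.

We now split off one pair of coordinates at a time, keeping these properties. Let $2l$ be the current dimension of the level sets of $(\lambda,H)$; off $D$ they are symplectic. Assume $l\ge1$ in case (i) and $l\ge2$ in case (ii). Write $\Pi=t^m\sigma$ with $\sigma(o)\ne0$. We claim that
\begin{equation}\label{cl}
\sigma\,dt\equiv0\pmod t .
\end{equation}
This statement does not depend on the choice of $t$. It is clear in case (i), and it is (P2) if $m=0$. In the remaining case write the symplectic form of the level sets as $t^{-b}\alpha$, with $\alpha$ holomorphic and not identically zero on $D$. Then $\sigma\alpha=\pm t^{b-m}\,\mathrm{Id}$, so $b\ge m\ge1$. Closedness gives $dt\wedge\alpha=0$ at the points of $D$. There $\alpha$ has rank at most $2<2l$, so $b>m$ and $\sigma\alpha=0$ on $D$. On the dense subset of $D$ where $\alpha\neq0$, the image of $\alpha$ contains $dt$. This proves (\ref{cl}).

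Choose a function $\eta$ such that $Y=\sigma\,d\eta$ does not vanish at $o$. By (\ref{cl}), $Y(t)=t\beta$ with $\beta$ holomorphic. Solve
\[
Y(\xi)-m\beta\xi=-1,\qquad \xi(o)=0,
\]
and put $p=\xi/t^m$. Then $\{p,\eta\}=1$, and
\[
X=\Pi\,dp=\sigma\,d\xi-m\xi\,t^{-1}\sigma\,dt
\]
is holomorphic and tangent to $D$. We have $X(\eta)=1$, $Y(\eta)=0$ and $Y(\xi)(o)=-1$. Off $D$ the fields $X$ and $t^mY$ commute. Hence $X$ and $Y$ span an integrable distribution of rank two, tangent to $D$. Its first integrals $\zeta$, which may be taken to include $\lambda$ and $H$, form coordinates together with $\xi,\eta$. By the Jacobi identity they are closed under the bracket, and so they carry a Poisson tensor $\Pi'$.

Since $D$ is a union of leaves of this distribution, we may take $t$ to be a function of $\zeta$, keeping $p$ and resetting $\xi=t^mp$. In the coordinates $(p,\eta,\zeta)$ we have $\Pi=\pa_p\wedge\pa_\eta+\Pi'$.

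Clearly $\Pi'$ satisfies (P2). All components of $\Pi$ are divisible by $t^m$, so in the coordinates $(\xi,\eta,\zeta)$
\[
\Pi=t^m\,\pa_\xi\wedge e+\Pi',
\]
where $e-\pa_\eta$ is a holomorphic combination of the $\pa_\zeta$. As $t^m$ divides $\Pi'$, the ideal of the components of $\Pi^{\wedge j}$ is $t^m$ times the ideal of the components of $\Pi'^{\wedge(j-1)}$. Hence $\Pi'$ satisfies (P1), and the step can be repeated.

In case (i) the process ends at $l=0$ and gives (\ref{nf1}). In case (ii) it ends at $l=1$. The remaining tensor is then $t^{m_0}\pa_t\wedge\pa_{\eta_0}$ times a nonvanishing function, which we absorb in $\eta_0$ by a quadrature. We use this last $t$ in all $\xi_i=t^{m_i}p_i$. By (\ref{cl}) at the $i$-th step, $\{t,\eta_0\}=t^{m_0}$ is divisible by $t^{m_i+1}$. Thus $m_0>m_i$.
\end{proof}

\subsection{Transversal foliations depending on $\lambda$}

Fix a complement $Z$ to $T_xS$ in $T_xM$, and put $\ell=\{x\}\times\C$.

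\begin{definition}
A \emph{$Z$-family} over an open set $\Omega\subset\C P^1$ is a holomorphic foliation of a neighbourhood of $\{x\}\times\Omega$ in $M\times\Omega$ such that
\begin{itemize}
\item its leaves lie in the slices $\lambda=\mathrm{const}$;
\item its tangent space at every point $(x,\lambda)$ is $Z$;
\item its first integrals are closed under the bracket of $\pi_\lambda$ (of $\pi_\lambda/\lambda$ near $\lambda=\infty$).
\end{itemize}
\end{definition}

The last condition holds if the foliation is spanned, on a dense open set, by vector fields which preserve $\Pi$. We call such fields Poisson fields.

\begin{lemma}\label{loc}
Let $x$ be generic. Assume that all $d\rho_j(x)$ vanish on $Z$, that the roots of $\det G$ are simple, and that no free eigenvalue is among them. Then a $Z$-family exists near every $a\in\C$.

If $a$ is a root of $\det G$ and is not an eigenvalue, the family can be chosen so that it fails to be transversal to the symplectic leaves exactly along a hypersurface $\lambda=\lambda_a(u)$ with $d\lambda_a(x)\ne0$.
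\end{lemma}

\begin{proof}
We use the coordinates of Lemma~\ref{nf}. Along $\ell$, the matrix $(z_j(H_i))$ equals $G(\lambda)$ up to an invertible holomorphic factor, and $t$ has a simple zero at $a$. Since $d\rho(x)$ vanishes on $Z$, the functions $z_j(t)$ are divisible by $t|_\ell$. We are free to replace the $z_j$ by a basis of $Z$ which depends holomorphically on $\lambda$.

\emph{Constant eigenvalue, or no eigenvalue.} The coefficients of (\ref{nf1}) depend on $\lambda$ only. Extend the $z_j$ from $\ell$ to vector fields whose coefficients depend on $\lambda$ only. They are commuting Poisson fields and span a $Z$-family.

\emph{Free eigenvalue.} Subtracting functions of $\lambda$, we arrange that $H=0$ on $\ell$. Since $G(a)$ is invertible, we can take $z_j=\pa_{H_j}+v_j(\lambda)$, where $v_j$ annihilates all $H_i$. By (\ref{nf2}) the fields
\[
\pa_{\eta_0},\qquad \pa_{\eta_i},\qquad \pa_{\xi_i}+m_i\eta_i\,t^{m_0-m_i-1}\pa_{\eta_0},\qquad
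t\pa_t+\sum_i m_i\xi_i\pa_{\xi_i}+(m_0-1)\eta_0\pa_{\eta_0}
\]
are Hamiltonian off $D$, with the Hamiltonians $\int t^{-m_0}dt$, $p_i$, $-\eta_it^{-m_i}$ and $-\eta_0t^{1-m_0}$. They are holomorphic because $m_0>m_i$. Since $v_j(t)$ is divisible by $t|_\ell$, some combination $V_j$ of these fields, with coefficients holomorphic in $\lambda$, equals $v_j$ on $\ell$.

The Poisson field $\sum_jH_jV_j$ vanishes where $H=0$. Its time-one map is therefore defined near $o$ and fixes $\ell$ pointwise. Along $\ell$ it sends $\pa_{H_j}$ to $z_j$. The image of the foliation spanned by the Poisson fields $\pa_{H_j}$ is a $Z$-family.

\emph{Core eigenvalue.} Here $H_1=t$. The row $(z_j(H_1))$ is divisible by $t$, and after this division the matrix $(z_j(H_i))$ becomes invertible, because the root of $\det G$ is simple. So we can take
\begin{equation}\label{zz}
z_1=t\pa_{H_1}+v_1(\lambda),\qquad z_j=\pa_{H_j}+v_j(\lambda),\quad j\ge2,
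\end{equation}
with $v_j$ in the span of the $\pa_{\xi_i},\pa_{\eta_i}$. The translation
\[
(\xi,\eta)\mapsto(\xi,\eta)-(\xi,\eta)|_\ell-\sum_{j\ge2}(H_j-H_j|_\ell)\,v_j(\lambda)
\]
preserves (\ref{nf1}). After it, $\xi=\eta=0$ on $\ell$ and $v_j=0$ for $j\ge2$. Now
\[
t\pa_t+\sum_im_i\xi_i\pa_{\xi_i}+v_1(\lambda),\qquad \pa_{H_2},\ \dots,\ \pa_{H_k}
\]
are commuting Poisson fields which equal $z_1,\dots,z_k$ on $\ell$. They span a $Z$-family.

\emph{A root of $\det G$ which is not an eigenvalue.} All $m_i$ vanish and $t=\lambda-a$. After a linear change of the $H_i$, the row $(z_j(H_1))$ vanishes at $a$. So we again have (\ref{zz}), and we make the same translation. Since $z_1(a)\ne0$, we have $v_1(a)\ne0$, and a $\lambda$-dependent linear symplectic change gives $v_1=\pa_{\xi_1}$. Take the foliation spanned by the commuting fields
\[
(\lambda-a+\eta_1)\pa_{H_1}+\pa_{\xi_1},\qquad \pa_{H_2},\ \dots,\ \pa_{H_k}.
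\]
The first of them becomes a Poisson field after division by $\lambda-a+\eta_1$, so this is a $Z$-family. Transversality fails exactly where $\lambda-a+\eta_1=0$. As $\eta_1=0$ on $\ell$, this hypersurface has the stated form.
\end{proof}

For a real pencil, real $Z$ and real $a$, all choices in Lemmas~\ref{nf} and \ref{loc} can be made real.

\subsection{Gluing over the Riemann sphere}

In this subsection $x$ need not be generic. Gluing in the parameter $\lambda$ is the idea of the twistor approach to Veronese webs \cite{gz}. Step 3 below is an elementary case of Kodaira's deformation theorem \cite{kod}, and Steps 1 and 4 use Moser's homotopy method \cite{mos}.

\begin{theorem}\label{glue}
Let $\pi_0$ have rank $2r$ at $x$, let $Z$ be a complement to $T_xS$, and let $A$ be the set of roots of (\ref{pf}). A holomorphic Marsden--Ratiu projection $\F$ with $T_x\F=Z$ exists if and only if a $Z$-family exists near every point of $A$.

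For $\lambda$ near $A$, the projection can be taken to be the image of the given families under automorphisms of $\pi_\lambda$, holomorphic in $\lambda$ and tangent to the identity at $x$. If the pencil, $Z$ and the collection of families are invariant under complex conjugation, then so is $\F$.
\end{theorem}

\begin{proof}
A projection is itself a $Z$-family. Conversely, let $\Omega_+$ be the union of the open discs of a small radius $2\varepsilon$ around the points of $A$, and let $\F_+$ be the given families over it. Let $\Omega_-$ be the complement in $\C P^1$ of the concentric closed discs of radius $\varepsilon$. Then $\Omega_+\cap\Omega_-$ is a union of annuli. Fix coordinates $u=(v,c)\in\C^{2r}\times\C^k$ centred at $x$ with $Z=\{dv=0\}$.

\emph{Step 1: a $Z$-family over $\Omega_-$.} For $\lambda\notin A$, including $\infty$, the tensor $\pi_\lambda$ has rank $2r$ near $x$, and its leaves are transversal to $\{v=0\}$. Let $H(\lambda,u)$ be the $c$-coordinate of the point where the leaf through $u$ meets $\{v=0\}$. In the coordinates $(v,H)$ the tensor $\pi_\lambda$ is inverse to a symplectic form $\omega$ in $v$, which depends on $H$ as a parameter. Let $\omega^0$ be the constant form equal to $\omega$ at $x$.

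Apply Moser's method to the segment joining $\omega^0$ and $\omega$, using the radial primitive of $\omega-\omega^0$ in $v$. This primitive vanishes to second order at $x$. We obtain coordinates $(w,H)$, with $dw=dv$ at $x$, in which $\pi_\lambda$ has constant coefficients. The construction involves no further choice and is unaffected by rescaling $\pi_\lambda$. So it is holomorphic in $\lambda\in\C P^1\setminus A$. The foliation $\F_-=\{w=\mathrm{const}\}$ is a $Z$-family.

\emph{Step 2: the transition is Hamiltonian.} For $\lambda$ in the annuli, let $w'(w,H)$ be the first integrals of $\F_+$ which equal $w$ on the leaf $H=0$. Their brackets are first integrals as well, so they equal the constant brackets of the $w$. Also $dw'=dw$ at $x$, since both vanish on $Z$. Hence the maps
\[
g_\tau(w,H)=\bigl(w'(w,\tau H),H\bigr),\qquad |\tau|\le2,
\]
are automorphisms of $\pi_\lambda$, tangent to the identity at $x$. We have $g_0=\mathrm{id}$, and $g_1$ maps $\F_+$ to $\F_-$.

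The generator of this isotopy is tangent to the symplectic leaves, preserves their symplectic forms and vanishes to second order at $x$. Therefore
\[
\pa_\tau g_\tau=(\pi_\lambda\,df_\tau)\circ g_\tau ,
\]
where $f_\tau$, normalized to vanish on $w=0$, is holomorphic in $\lambda$ and is $O(|u|^3)$.

\emph{Step 3: factorization.} Let $B$ be the Banach space of bounded holomorphic functions on the annuli. The Cauchy integral splits each $f\in B$ as $P_+f+P_-f$, where $P_\pm f$ is bounded and holomorphic on $\Omega_\pm$ and $P_-f$ vanishes at $\infty$. The operators $P_\pm$ are bounded.

Write $g_\tau(\lambda,u)=u+R_\tau(\lambda,u)$, so that $R_\tau=O(|u|^2)$ uniformly. For small $u$ the equation
\begin{equation}\label{fix}
\psi_+=u-P_+R_\tau(\lambda,\psi_+)
\end{equation}
is a fixed point problem for a contraction of a small ball in $B^{2r+k}$. Its solution is holomorphic in $(\tau,u)$ and extends to $\lambda\in\Omega_+$. Put $\psi_-=u+P_-R_\tau(\lambda,\psi_+)$. Then, uniformly in $\lambda$ and $\tau$,
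\begin{equation}\label{fact}
\psi_\pm=u+O(|u|^2),\qquad \psi_-=g_\tau\circ\psi_+\ \text{ on the annuli},
\end{equation}
and $\psi_\pm=u$ for $\tau=0$.

\emph{Step 4: making the factors Poisson.} By (\ref{fact}) the tensors $\psi_\pm^*\pi_\lambda$ agree on the annuli. They define a Poisson tensor $\pi^\tau_\lambda$, holomorphic in $\lambda\in\C$ and $O(\lambda)$ at infinity. Put $V_\pm=(d\psi_\pm)^{-1}\pa_\tau\psi_\pm$ and $f=f_\tau\circ\psi_-$. Differentiation of (\ref{fact}) gives $V_-=V_++\pi^\tau_\lambda\,df$. Hence
\[
Y_\tau=V_++\pi^\tau_\lambda\,d(P_+f)=V_--\pi^\tau_\lambda\,d(P_-f)
\]
is holomorphic on the whole sphere, since $P_-f=O(1/\lambda)$. So $Y_\tau$ does not depend on $\lambda$. It vanishes to second order at $x$. Hamiltonian fields preserve $\pi_\lambda^\tau$, and therefore
\[
\pa_\tau\pi^\tau_\lambda=L_{V_\pm}\pi^\tau_\lambda=L_{Y_\tau}\pi^\tau_\lambda .
\]
The flow $\phi_\tau$ of $-Y_\tau$ is defined near $x$ for $0\le\tau\le1$, and $\phi_\tau^*\pi^\tau_\lambda=\pi_\lambda$. Thus the maps $\Psi_\pm=\psi_\pm|_{\tau=1}\circ\phi_1$ are automorphisms of $\pi_\lambda$, tangent to the identity at $x$, and $\Psi_-=g_1\circ\Psi_+$.

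\emph{Step 5: conclusion.} The $Z$-families $\Psi_+^{-1}(\F_+)$ and $\Psi_-^{-1}(\F_-)$ agree on the annuli. They define a $Z$-family over $\C P^1$. For $u$ near $x$, its tangent space at $(u,\lambda)$ is the graph of a linear map from $Z$ to a fixed complement. This map is holomorphic on $\C P^1$, hence constant. So the family is a single foliation $\F$ on $M$, whose first integrals are closed under all brackets of the pencil.

With real coordinates $u$, every step commutes with complex conjugation. This proves the last assertion.
\end{proof}

\subsection{Proof of sufficiency in Theorem~\ref{main}}

(a) Let $\rho_1,\dots,\rho_\nu$ be the core eigenvalues. By hypothesis their differentials at $x$ are independent in the $n$-dimensional space $K/\ker\pi_0$. A proper subspace of $K$ contains $K_\lambda$ for only finitely many $\lambda$. Hence we can complete these differentials to a basis of $K/\ker\pi_0$ by covectors
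\[
\alpha_i\in K_{a_i},\qquad i=1,\dots,n-\nu,
\]
where the $a_i$ are distinct real numbers and are not eigenvalues at $x$.

The differentials of the free eigenvalues are independent modulo $K$. So there is a complement $Z^0$ to $\ker\pi_0$ which contains all $\alpha_i$ and all $d\rho_j(x)$. Let $Z$ be its annihilator. The polynomial $\det G$ has degree $n$ and vanishes at the $n$ distinct points
\[
\rho_1(x),\dots,\rho_\nu(x),\ a_1,\dots,a_{n-\nu},
\]
because $K_\lambda\cap Z^0\ne0$ there. These are therefore all its roots, and they are simple. Lemma~\ref{loc} and Theorem~\ref{glue} now give a projection.

For a real pencil the span of the $d\rho_j(x)$ is invariant under conjugation. We choose the $\alpha_i$ and $Z$ real, real families at the real points of $A$, and conjugate families at conjugate points. The projection is then real.

(b) By Lemma~\ref{eig}, the eigenvalues with $X_j\equiv0$ are Casimirs of both tensors. By (G3) their common level set through $x$ is a submanifold $M'$. It contains $S$, and both tensors are tangent to it. Passing to $M'$ only removes Kronecker blocks of size one, so $x$ remains generic. The eigenvalues with $X_j\equiv0$ become constant, and the other $X_j$ do not change. By (a), the pencil on $M'$ has a Marsden--Ratiu projection $\F'$. Add any complement of $TM'$ to $T\F'|_S$. The resulting $Z$ induces the same pencil on $S$ as $\F'$ does, so it is a weak projection. \qed

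\subsection{Examples}

\begin{example}
\emph{One-Casimir pencils.}\newline
Let $k=1$. The differential of a core eigenvalue $\rho$ is a nonzero multiple of $\kappa_1(\rho)$. Modulo $\ker\pi_0$ this covector has the coordinates $(1,\rho,\dots,\rho^{n-1})$. By the Vandermonde determinant, a Marsden--Ratiu projection exists near a generic point exactly when the number of distinct core eigenvalues is at most $n$, the number of vector fields in the chain.
\end{example}

\begin{example}\label{ex7}
\emph{An integrable pencil with no reduction.}\newline
Take coordinates $(e,q_1,p_1,y_1,q_2,p_2,y_2)$ and the nonzero brackets
\begin{gather*}
\{q_i,p_i\}_\lambda=y_i-\lambda,\qquad \{e,q_1\}_\lambda=q_1,\qquad \{e,q_2\}_\lambda=-q_2,\\
\{e,y_1\}_\lambda=y_1-\lambda,\qquad \{e,y_2\}_\lambda=-(y_2-\lambda).
\end{gather*}
This is an argument shift pencil of the Lie algebra obtained by adjoining a derivation to the sum of two Heisenberg algebras. It has rank $6$ and the Casimir
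\[
\lambda c+h_1,\qquad c=-y_1-y_2,\qquad h_1=y_1y_2 .
\]
The functions $c,h_1,p_1,p_2$ are in involution with respect to both brackets, so the system has a complete set of constants of motion.

Computing $\pi_\lambda^{\wedge3}$ for $y_1\ne y_2$ gives $\Delta=(\lambda-y_1)(\lambda-y_2)$. The Hamiltonian fields of the eigenvalues are
\[
X_1=-\pa_e,\qquad X_2=\pa_e .
\]
They are nonzero and dependent. The condition $y_1\neq y_2$ holds on a dense subset of every six-dimensional leaf of every tensor of the pencil, and the proof of necessity in (b) applies there. Hence no open subset of such a leaf has even a weak projection. The first question of \cite{bla} thus has a negative answer.

Seven is the least dimension in which the weak projection can fail at a generic point. Indeed, failure requires two core eigenvalues with $X_j\ne0$, and so two Jordan blocks and a Kronecker block of size at least three.
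\end{example}

\begin{example}
\emph{Argument shift on nilpotent and perfect Lie algebras.}\newline
Let $\pi_1$ be the Lie--Poisson tensor of a nilpotent or perfect complex Lie algebra, and let $\pi_0$ be its value at a regular point $u_0$. Suppose that the singular set contains an irreducible hypersurface $f=0$. The homogeneous polynomial $f$ is a semi-invariant, and for these algebras it is therefore a Casimir of $\pi_1$.

The roots of $f(u-\lambda u_0)$ are generically distinct eigenvalues. They are nonconstant, since a translation along $u_0$ shifts them. This polynomial is a Casimir of $\pi_\lambda$ with constant nonzero leading coefficient, so the sum of its roots is a Casimir of $\pi_0$. The corresponding $X_j$ add up to zero. Hence these pencils have no Marsden--Ratiu projection.
\end{example}

\section{Separability}

\subsection{Darboux--Nijenhuis representation}

The separated coordinates of \cite{bla} are the Darboux--Nijenhuis (DN) coordinates, in which
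\begin{equation}\label{dnf}
\theta_0=\sum_{i=1}^r\pa_{\lambda_i}\wedge\pa_{\mu_i},\qquad
\theta_1=\sum_{i=1}^r\lambda_i\,\pa_{\lambda_i}\wedge\pa_{\mu_i}.
\end{equation}
We require the values $\lambda_i(x)$ to be distinct, and we allow complex coordinates.

We use two results on nondegenerate pencils from \cite[Proposition 2.5 and Theorem 3.1]{fp1}. If $N$ has $r$ distinct, functionally independent eigenvalues, they can be completed by quadratures to DN coordinates. In these coordinates any $r$ independent functions in involution with respect to $\theta_0$ and $\theta_1$ satisfy relations (\ref{sep}), with $\det(\pa\varphi_i/\pa h_j)\ne0$.

\begin{theorem}\label{dn}
Near a generic point, the pencil has a Marsden--Ratiu projection with DN coordinates if and only if all roots of $\Delta$ are simple and free.

In that case, let $h_1,\dots,h_r,c_1,\dots,c_k$ be independent and in involution with respect to both brackets. Then $h_1,\dots,h_r$ separate in these coordinates on every nearby leaf of $\pi_0$.
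\end{theorem}

\begin{proof}
Suppose that (\ref{dnf}) holds. By (\ref{pf}), the polynomial $\Delta\det G$ has simple roots. Each eigenvalue $\rho$ coincides on $S$ with one of the $\lambda_i$, so it is nonconstant. It is a first integral of the projection, by the proof of necessity in Theorem~\ref{main}. If it were a core eigenvalue, we would have $0\ne d\rho\in K_\rho\cap Z^0$. Then $\rho(x)$ would be a root of both $\Delta$ and $\det G$, which is impossible.

Conversely, let all roots of $\Delta$ be simple and free. The $X_j$ are then independent. Construct the projection as in Theorem~\ref{main}(a), with $\nu=0$, using at $a_1,\dots,a_n$ the families from the second part of Lemma~\ref{loc}. By (\ref{pf}) the eigenvalues of $\theta_\lambda$ are $r$ distinct functions. They are the $\rho_j$ and the $n$ values of $\lambda$ at which $\F$ is not transversal to the leaves of $\pi_\lambda$.

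The automorphisms in Theorem~\ref{glue} fix $x$ and are tangent to the identity. So the latter $n$ functions have the nonzero differentials $d\lambda_{a_i}(x)$ at $x$. All $r$ eigenvalues are first integrals of $\F$, so their differentials are nonzero on $T_xS$. By Lemma~\ref{eig} these are eigenvectors of $N^*$ with distinct eigenvalues, and hence they are independent. The first quoted result gives DN coordinates, which we extend as first integrals of $\F$.

On each leaf of $\pi_0$, the differential of the restriction of $h_i$ is represented in $(T\F)^0$ by $dh_i$ minus a combination of the $dc_j$. Therefore the restrictions are in involution with respect to $\theta_0$ and $\theta_1$, and the second quoted result applies.
\end{proof}

For the chains of Gel'fand--Zakharevich type considered in \cite{bla} we have $\Delta=1$, and the condition is empty. Theorem~\ref{dn} then recovers the local separability of analytic chains, which can also be deduced from \cite{tur2} and \cite{fp1}.

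\subsection{Examples}

\begin{example}
\emph{A projection without a product decomposition or DN coordinates.}\newline
Omit $q_2$ and $p_2$ in Example~\ref{ex7}. Now $\Delta=\lambda-y_1$ and $X_1=-\pa_e\ne0$. The eigenvalue $y_1$ is a function of $c$ and $h_1$, so it is a core eigenvalue, and the product theorem of \cite{tur3} does not apply. A projection exists nevertheless, as Theorem~\ref{main} asserts: one is spanned by $\pa_{y_2}$. By Theorem~\ref{dn}, no projection has DN coordinates.
\end{example}

\begin{example}\label{exalg}
\emph{A polynomial chain with no algebraic projection.}\newline
On $\C^3$ put
\[
h_\lambda=\lambda c+c^2+q^3p^3,\qquad \{F,G\}_\lambda=-\det\frac{\pa(F,G,h_\lambda)}{\pa(q,p,c)} .
\]
This is a one-Casimir chain with canonical $\pi_0$. It has no eigenvalues where $qp\ne0$, so Marsden--Ratiu projections exist. We show that none of them is spanned by an algebraic vector field.

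Suppose otherwise. For a generic $\lambda$, rescale the field to a field $V$ with $V(h_\lambda)=1$. Let $w_1,w_2$ be its first integrals. Their bracket is a function of $w_1,w_2$, so
\[
dq\wedge dp\wedge dc=f(w_1,w_2)\,dw_1\wedge dw_2\wedge dh_\lambda ,
\]
and $V$ is divergence free. The mean of the branches of $V$ is a rational field with the same two properties. Its contraction with the volume form is a closed rational $2$-form. With $y=qp$, this form restricts to the surface $h_\lambda=E$ as
\[
\frac{dq}{q}\wedge\frac{dy}{2c+\lambda}.
\]

Integrate it over the torus $\{|q|=\varepsilon\}\times\gamma$, where $\gamma$ is a homologically nontrivial cycle on the elliptic curve $(c+\lambda/2)^2=E+\lambda^2/4-y^3$. For generic $E$ and $\gamma$ and small $\varepsilon$, the torus avoids the poles of the form. By Stokes' theorem the integral is locally constant in $E$. By scaling, it is a nonzero multiple of $(E+\lambda^2/4)^{-1/6}$. This is a contradiction.
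\end{example}

\section{Concluding remarks}

Near a generic point, the only obstruction to reducing an analytic pencil to a symplectic leaf is a linear relation between the Hamiltonian fields of its eigenvalues. Such a relation can involve core eigenvalues only. A single core eigenvalue already rules out both a product decomposition and DN coordinates, while the projection survives as long as the fields remain independent.

When the projection exists, it is obtained from linear algebra, quadratures, flows of vector fields and the convergent iteration of (\ref{fix}). This is a general procedure, but not a closed formula, and Example~\ref{exalg} shows that its result need not be algebraic.

Two problems remain open. At points where eigenvalues collide, Theorem~\ref{glue} reduces the existence of a projection to a question about one Poisson tensor near each eigenvalue, but we have no explicit criterion there. In the smooth category our gluing argument is not available, and Turiel's smooth counterexample to the product theorem \cite{tur3} suggests that further obstructions may appear.

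\end{document}
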